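\documentclass[aps,prd,amssymb,nofootinbib]{revtex4-2}
\usepackage{amsmath}
\begin{document}
\title{\bf Exact luminosity distance and particle horizon of the bulk viscous Universe in Bianchi V space-time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we derive the exact Hubble diagram of the bulk viscous Bianchi V Universe, which has previously been fitted to data with a direction-independent redshift. In any Bianchi V space-time, the past light cone is shown to be generated by one convex function that solves a scalar first order equation. The luminosity distance in every direction then follows by quadratures. This extends Saunders' formula for Bianchi I, and it holds for any amount of shear, any viscosity law and any dark energy. For the viscous model we prove that, at a given emission time, the true distance differs from the Friedmann one by at most a factor $e^{5S/2}$, where $S$ is the integrated shear. The constant $5/2$ is optimal. An explicit bound at a given observed redshift follows. We also show that caustics and multiple images never occur, and that I and V are the only Bianchi types in which this is true for every metric. Finally, the observable region is convex, and shear strictly increases its volume over the Friedmann value for the same mean scale factor.
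\end{abstract}

\maketitle

\section{Introduction}

The evidence for cosmic acceleration rests largely on the relation between luminosity distance and redshift \cite{Riess,Perlmutter,Scolnic}. A model must predict this relation before it can be constrained with supernovae. Goswami et al.\ \cite{Goswami} have constructed a Bianchi V Universe filled with bulk viscous matter and dark energy. From $H(z)$ and Pantheon data they obtained $H_0=69.36\pm1.42$ km\,s$^{-1}$Mpc$^{-1}$, a transition redshift $z_t=0.73$ and a particle horizon $R_p\simeq2.82/H_0$. Akarsu et al.\ \cite{Akarsu19,Akarsu21} have constrained shear and curvature with larger data sets. They found $\Omega_{\sigma0}\lesssim10^{-3}$ from $H(z)$ and supernovae, and $\Omega_{\sigma0}\lesssim10^{-15}$ or better once early Universe data are added. Sahlu et al.\ \cite{Sahlu} have recently confronted Bianchi V models with DESI DR2.

In Refs.~\cite{Goswami,Akarsu21} the redshift is defined through the mean scale factor, so shear enters only as a stiff term of order $\Omega_{\sigma}$ in the Friedmann equation. The observed redshift and distance, however, depend on direction already at order $\sqrt{\Omega_\sigma}$. To include this effect, or to justify neglecting it, one needs the optics of the anisotropic metric.

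Saunders \cite{Saunders} has found the exact area distance in Bianchi I. Fleury et al.\ \cite{Fleury} have solved the Sachs equation in that space-time, and Tedesco \cite{Tedesco} has applied Bianchi I optics to the Hubble tension. MacCallum and Ellis \cite{ME} have set up the observational relations for general Bianchi models, with explicit results along principal axes. Nilsson et al.\ \cite{Nilsson} have studied the geodesics as a dynamical system, and the null geodesic equations of type V are also given in Ref.~\cite{Untilted}. Constantin et al.\ \cite{Constantin} have derived distances in Kantowski--Sachs and axisymmetric Bianchi III models, while Valent et al.\ \cite{Valent} have treated axial Bianchi IX. To our knowledge, no counterpart of Saunders' formula is available for an arbitrary direction in Bianchi V, and no non-perturbative bound is known for the error of the isotropic distance.

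We obtain both here. The space-time of Ref.~\cite{Goswami} is
\begin{equation}\label{BV}
ds^2=dt^2-A^2(dx^1)^2-e^{2\alpha x^1}\left[B^2(dx^2)^2+C^2(dx^3)^2\right],
\end{equation}
where $A,B,C$ depend on $t$ and $\alpha>0$ is a constant.

The work is arranged as follows. Section II contains the field equations and the equations of light rays. In section III we derive the exact distance, eqs.~\eqref{main} and \eqref{explicit}. In section IV we prove the bounds \eqref{sharp} and \eqref{fixedz} on its departure from the Friedmann distance. The consequences for the Hubble parameter, caustics, the particle horizon and the dipole are given in section V, and section VI concludes. All results are analytical, and no new fit to data is made.

\section{Basic Governing Equations}

Let the Universe \eqref{BV} contain comoving fluids of total density $\rho$ and total effective pressure $\bar p$, which includes the bulk viscous pressure and the dark energy. As in Ref.~\cite{Goswami}, Einstein's equations give $B=Ae^{\beta}$, $C=Ae^{-\beta}$ and
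\begin{equation}\label{field}
\dot\beta=\frac{k}{A^3},\qquad
H^2=\frac{8\pi G}{3}\rho+\frac{\alpha^2}{A^2}+\frac{k^2}{3A^6},\qquad
\dot H=-4\pi G(\rho+\bar p)-\frac{\alpha^2}{A^2}-\frac{k^2}{A^6},
\end{equation}
where $H=\dot A/A$ and $k$ is a constant. We set $A=1$ and $\beta=0$ at the present time $t_0$, and write $\Omega_\sigma=\dot\beta^2/3H^2$ and $\Omega_\alpha=\alpha^2/A^2H^2$. Ref.~\cite{Goswami} takes the viscous pressure $-3\zeta H^2$ and a constant $\omega_{de}$. We need neither choice.

We use the conformal look-back time $\eta=\int_t^{t_0}dt/A$ and denote $d/d\eta$ by a prime. The open Friedmann model with the same $A(t)$ has redshift $1/A-1$ and luminosity distance
\begin{equation}\label{DF}
D_F=\frac{y_F}{A},\qquad y_F=\frac{\sinh\alpha\eta}{\alpha}.
\end{equation}

Now introduce the coordinates $X=\left((1-e^{-\alpha x^1})/\alpha,\,x^2,\,x^3\right)$ and put
\[
a=(\alpha,0,0),\qquad N=1-a\cdot X=e^{-\alpha x^1}.
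\]
The invariant one-forms of type V become $dX^i/N$. Hence every simply connected Bianchi V space-time with spacelike homogeneous slices, diagonal or not, can be written on the half-space $N>0$ as
\begin{equation}\label{general}
ds^2=A^2\left[d\eta^2-\frac{\gamma_{ij}(\eta)\,dX^idX^j}{N^2}\right],\qquad\det\gamma=1 .
\end{equation}
By homogeneity and a linear change of $X$, we may place the observer at $X=0$ and take $\gamma(0)=I$. The functions $A$ and $\gamma$ are assumed smooth. The metric \eqref{BV} has $\gamma={\rm diag}(1,e^{2\beta},e^{-2\beta})$, and $\alpha=0$ gives Bianchi I. Sources and observer are taken at rest in these coordinates. If the matter is tilted, its motion adds only the usual Doppler and aberration factors.

For covectors we write $\langle P,\tilde P\rangle=\gamma^{ij}P_i\tilde P_j$ and $|P|^2=\langle P,P\rangle$. A dot denotes the Euclidean product. Light rays, traced backwards from the observer, are generated by the Hamiltonian $Z=N|P|$, so that
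\begin{equation}\label{ham}
X'=N\frac{\gamma^{-1}P}{|P|},\qquad P'=a\,|P|,\qquad X(0)=0,\quad P(0)=n .
\end{equation}
When $n$ is a unit vector it is the line of sight, and the redshift is
\begin{equation}\label{z}
1+z=Z/A .
\end{equation}
It will be useful to allow any $n\neq0$. With $\mu=\langle a,P\rangle/|P|$, eq.~\eqref{ham} gives $N'=-\mu N$. We therefore define
\begin{equation}\label{R}
R=\frac1N=\exp\int_0^\eta\mu\,d\eta,\qquad\text{so that}\qquad Z=\frac{|P|}{R}.
\end{equation}

\section{Exact luminosity distance}

By eq.~\eqref{ham} the momentum changes only along $a$. Thus $P=n+u\,a$, where the scalar $u(\eta,n)$ solves
\begin{equation}\label{u}
u'=|n+u\,a|,\qquad u(0,n)=0 .
\end{equation}
The right side is globally Lipschitz in $u$, so the solution exists as long as the metric is regular. By uniqueness for $P'=a|P|$, the momentum never vanishes. Hence $u$ is smooth for $n\ne0$, and it is positively homogeneous of degree one in $n$.

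Let $\nabla$ be the gradient with respect to $n$. Differentiating eq.~\eqref{u}, we get $(\nabla u)'=\gamma^{-1}P/|P|+\mu\nabla u$. By eq.~\eqref{ham}, the vector $Y=X/N$ obeys the same linear equation, and both vanish at $\eta=0$. Therefore
\begin{equation}\label{cone}
Y=\nabla u,\qquad R=1+a\cdot\nabla u,\qquad X=\frac{\nabla u}{1+a\cdot\nabla u}.
\end{equation}
The single function $u$ thus determines the whole past light cone.

Next consider the matrix $M=\partial P/\partial n=I+aY^{T}$. It has $\det M=R>0$, and Euler's relation $n\cdot\nabla u=u$ gives $Mn=P$. Define the quadratic forms
\begin{equation}\label{Q}
\Gamma(v)=|Mv|^2,\qquad Q(v)=|Mv|^2-\frac{\langle Mv,P\rangle^2}{|P|^2}.
\end{equation}
By the Cauchy--Schwarz inequality, $Q(v)\ge0$, with equality only when $v$ is parallel to $n$. A second differentiation of eq.~\eqref{u} shows that the Hessian $U=\nabla\nabla u$ satisfies $U'=\mu U+Q/|P|$. This integrates to
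\begin{equation}\label{U}
U=R\int_0^\eta\frac{Q}{R\,|P|}\,d\eta .
\end{equation}
Hence $Un=0$, and \emph{$U$ is positive definite on the plane $n^\perp$ for every $\eta>0$}.

From now on $n$ is a unit vector, and $\det_\perp$ is the determinant of a form restricted to $n^\perp$. We have $\det\Gamma=R^2$ and $\Gamma(n)=|P|^2$, and $Q$ is the Schur complement of $\Gamma(n)$ in $\Gamma$. The restriction of $\Gamma^{-1}$ to $n^\perp$ is the inverse of this complement. It follows that
\begin{equation}\label{dets}
{\det}_\perp Q=Z^{-2},\qquad{\det}_\perp\Gamma^{-1}=Z^2 .
\end{equation}
From eq.~\eqref{cone}, $dX/N=(M^T)^{-1}dY$, so the physical spatial metric is $A^2\,dY^T\Gamma^{-1}dY$. A change $dn$ of the line of sight moves the ray, at fixed $\eta$, by $dY=U\,dn\in n^\perp$. This displacement is orthogonal to the ray, since $P\cdot dX/N=n\cdot dY=0$. By eq.~\eqref{dets}, a beam of solid angle $d\Omega$ therefore has the cross-section $A^2Z\det_\perp U\,d\Omega$. This equals $D_A^2\,d\Omega$, where $D_A$ is the area distance. With the reciprocity relation $D_L=(1+z)^2D_A$ \cite{Etherington}, we arrive at the main result: \emph{in every Bianchi V space-time and in every direction,}
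\begin{equation}\label{main}
1+z=\frac{u'}{A\,(1+a\cdot\nabla u)},\qquad
D_A^2=(1+z)A^3\,{\det}_\perp U,\qquad
D_L^2=(1+z)^5A^3\,{\det}_\perp U .
\end{equation}
Once eq.~\eqref{u} is solved along one ray, $R$, $Y$ and $U$ are quadratures along that ray. For $\alpha=0$, eq.~\eqref{u} is itself a quadrature, and eq.~\eqref{main} is a form of the known Bianchi I distance \cite{Saunders,Fleury}.

We now evaluate eq.~\eqref{main} for the metric \eqref{BV}. Let $n=(\cos\theta,\sin\theta\cos\phi,\sin\theta\sin\phi)$ and $w=P_1$. Then
\begin{equation}\label{w}
f=e^{-2\beta}\cos^2\phi+e^{2\beta}\sin^2\phi,\qquad |P|=\sqrt{w^2+f\sin^2\theta},\qquad
w'=\alpha|P|,\quad w(0)=\cos\theta,
\end{equation}
and $\mu=\alpha w/|P|$. Take $v=c_1e_1+c_2\,\partial_\phi n$ with $e_1=(1,0,0)$, so that
\[
Mv=(c_1R+c_2\,\partial_\phi w)\,e_1+c_2\,\partial_\phi n .
\]
Put $g=\partial_\phi f/2f$ and $n_T=n-e_1\cos\theta$. With respect to $\langle\,,\rangle$, the covector $\partial_\phi n-g\,n_T$ is orthogonal to $e_1$ and $P$, and its squared norm is $\sin^2\theta/f$. Subtracting $c_2gP$ from $Mv$ does not change $Q$. Hence
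\begin{equation}\label{Qdiag}
Q(v)=\sin^2\theta\left[\frac{R^2f}{|P|^2}(c_1+b\,c_2)^2+\frac{c_2^2}{f}\right],\qquad b=\frac{\partial_\phi w-gw}{R}.
\end{equation}
Eq.~\eqref{w} gives $(\partial_\phi w-gw)'=\mu(\partial_\phi w-gw)-g'w$, while $g'=2\beta'\sin2\phi/f^2$. Therefore
\begin{equation}\label{b}
b=-2\sin2\phi\int_0^\eta\frac{w\,\beta'}{Rf^2}\,d\eta .
\end{equation}
The Euclidean projections of $e_1$ and $\partial_\phi n$ on $n^\perp$ are orthogonal, and each has length $\sin\theta$. Inserting eq.~\eqref{Qdiag} in eqs.~\eqref{U} and \eqref{main}, we obtain the exact Hubble diagram of the viscous model, with $\eta$ as parameter:
\begin{equation}\label{explicit}
1+z=\frac{|P|}{AR},\qquad D_L=(1+z)^{5/2}A^{3/2}R\,\sqrt{J_0\,(J_2+L)-J_1^2}\,,
\end{equation}
where
\[
J_m=\int_0^\eta\frac{Rf\,b^m}{|P|^3}\,d\eta,\qquad L=\int_0^\eta\frac{d\eta}{Rf\,|P|}.
\]
By continuity this also holds at $\theta=0,\pi$. Viscosity and dark energy enter only through $A(\eta)$ and $\beta'=-k/A^2$.

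Two limits serve as checks. For $\beta=0$ we have $R=|P|=\cosh\alpha\eta+\cos\theta\sinh\alpha\eta$, $b=0$ and $J_0=L=y_F/R$, which returns eq.~\eqref{DF}. On the axis $\theta=0$ we have $R=|P|=e^{\alpha\eta}$, $1+z=1/A$ and
\begin{equation}\label{axis}
U\big|_{n^\perp}=e^{\alpha\eta}\int_0^\eta e^{-2\alpha\eta_1}\,{\rm diag}\left(e^{-2\beta(\eta_1)},e^{2\beta(\eta_1)}\right)d\eta_1 ,
\end{equation}
as one also finds by linearizing eq.~\eqref{ham} about the axial ray.

\section{Constraints on the departure from the isotropic Hubble diagram}

In this section $\gamma={\rm diag}(1,e^{2\beta},e^{-2\beta})$ with arbitrary $\beta(\eta)$. The integrated shear between source and observer is
\[
S=\int_0^\eta|\beta'|\,d\eta .
\]
For solutions of eq.~\eqref{field}, $S$ is the value of $|\beta|$ at emission. We first compare distances at the same emission time, then show that the comparison is optimal, and finally pass to the same observed redshift.

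Let $\sigma=\beta'\,{\rm diag}(0,1,-1)$ in the orthonormal frame, and let $\lambda_1\ge\lambda_2$ be the eigenvalues of its restriction to the plane orthogonal to the ray. Put $s=Z'/Z$. By eqs.~\eqref{ham} and \eqref{R}, $s=-\sigma(P,P)/|P|^2$. As $\sigma$ is trace-free, $s=\lambda_1+\lambda_2$. Hence
\begin{equation}\label{budget}
|s|\le|\beta'|,\qquad|s|+(\lambda_1-\lambda_2)=2\max_i|\lambda_i|\le2|\beta'| .
\end{equation}
We separate the size of the beam from its shape by defining
\[
y=R\int_0^\eta\frac{d\eta}{ZR^2},\qquad\hat Q=Z\,Q\big|_{n^\perp}.
\]
Then $\det\hat Q=1$ by eq.~\eqref{dets}. Eq.~\eqref{U} says that $U$ equals $y$ times the average of $\hat Q/Z$ over $[0,\eta]$, with weight proportional to $1/(ZR^2)$. The determinant is a quadratic form on $2\times2$ matrices, so
\begin{equation}\label{avg}
{\det}_\perp U=y^2\;\overline{\left(\frac{T_{12}}{Z_1Z_2}\right)},\qquad T_{12}=\tfrac12{\rm tr}\left(\hat Q_1^{-1}\hat Q_2\right).
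\end{equation}
Here the subscripts refer to two times $\eta_1,\eta_2$, and the bar is the weighted average over both. The two factors are estimated separately.

\begin{itemize}
\item {\bf Size of the beam}: Since $ZR'=\alpha w$, eq.~\eqref{w} gives $(ZR')'=\alpha^2ZR$. By reduction of order, $y$ solves the same equation, that is,
\begin{equation}\label{y}
y''=\alpha^2y-s\,y',\qquad y(0)=0,\quad y'(0)=1 .
\end{equation}
Equivalently $Zy'=1+\alpha^2\int_0^\eta Zy\,d\eta$, which shows that $y,y'\ge0$. Let $V_\pm=\int_0^\eta\max(\pm s,0)\,d\eta$. The pair $(y_1,y_2)=e^{-V_-}(y,y')$ satisfies $y_1'\le y_2$ and $y_2'\le\alpha^2y_1$. The pair $e^{V_+}(y,y')$ satisfies the reversed inequalities, and $(y_F,y_F')$ satisfies the equalities with the same initial values. Gronwall's lemma gives $e^{-V_+}\le y/y_F\le e^{V_-}$. As $Z=e^{V_+-V_-}$, we obtain
\begin{equation}\label{size}
\left|\ln\frac{Zy^2}{y_F^2}\right|\le\int_0^\eta|s|\,d\eta .
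\end{equation}

\item {\bf Shape of the beam}: Fix a non-zero $v\in n^\perp$ and write $Mv=\psi+hP$ with $\langle\psi,P\rangle=0$, so that $Q(v)=|\psi|^2$. Linearizing $P'=a|P|$ gives $(Mv)'=a\langle Mv,P\rangle/|P|=hP'$. Hence $\psi'=-h'P$ is orthogonal to $\psi$, and $|\psi|^2$ changes only through the metric: $Q(v)'=-2\sigma(\psi,\psi)$. Thus
\[
\left|\left(\ln\hat Q(v)\right)'\right|=\left|\lambda_1+\lambda_2-2\frac{\sigma(\psi,\psi)}{|\psi|^2}\right|\le\lambda_1-\lambda_2 .
\]
The two eigenvalues of $\hat Q_1^{-1}\hat Q_2$ are positive and have product one. For $\eta_1\le\eta_2$ it follows that
\begin{equation}\label{shape}
0\le\ln T_{12}\le\int_{\eta_1}^{\eta_2}(\lambda_1-\lambda_2)\,d\eta .
\end{equation}
\end{itemize}

For $r=1,2$, let $\Delta_r$ be the ratio of $(1+z)^rD_A$ to its Friedmann value $A^{1-r}y_F$ at the same emission time. In particular $\Delta_2=D_L/D_F$. By eqs.~\eqref{main} and \eqref{avg},
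\begin{equation}\label{Delta}
\Delta_r^2=\overline{\left(\frac{Zy^2}{y_F^2}\;\frac{Z^{2r}}{Z_1Z_2}\;T_{12}\right)} .
\end{equation}
The averaged expression is symmetric in the two times. For $\eta_1\le\eta_2$,
\[
\ln\frac{Z^{2r}}{Z_1Z_2}=(2r-2)\int_0^{\eta_1}s\,d\eta+(2r-1)\int_{\eta_1}^{\eta_2}s\,d\eta+2r\int_{\eta_2}^{\eta}s\,d\eta .
\]
Adding eqs.~\eqref{size} and \eqref{shape}, we bound the modulus of the logarithm of the averaged expression by an integral over $[0,\eta]$. Outside $[\eta_1,\eta_2]$ its integrand is at most $(2r+1)|s|$, and inside it is at most $2r|s|+\lambda_1-\lambda_2$. By eq.~\eqref{budget}, both are at most $(2r+1)|\beta'|$. Consequently
\begin{equation}\label{Dr}
|\ln\Delta_r|\le\left(r+\tfrac12\right)S .
\end{equation}
Thus, \emph{for every direction, emission time, curvature and amount of shear,}
\begin{equation}\label{sharp}
e^{-5S/2}\le\frac{D_L}{D_F}\le e^{5S/2}.
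\end{equation}

To see that neither side can be improved, take eq.~\eqref{field} with dust and a non-negative cosmological constant of fixed present densities. This is the case $\zeta=0$, $\omega_{de}=-1$ of Ref.~\cite{Goswami}. Fix $\alpha$ and $S>0$, and let $k\to0$. The integral $\int_{A_e}^1|k|\,dA/(A^4H)$ diverges as $A_e\to0$, so we can choose the emission value $A_e$ to make it equal to $S$. For fixed $A_e$ the integral tends to zero with $k$. Hence $A_e\to0$, the emission time $\eta_e$ tends to the finite horizon $\eta_*$ of the model with $k=0$, and the variation of $\beta$ concentrates at $\eta_*$.

Take $\phi=0$ or $\pi/2$, and choose $\theta$ such that $w(\eta_e)=0$. This is possible because $w(\eta_e)$ has opposite signs at $\theta=0$ and $\theta=\pi$. Since $\big|\ln|P|\big|\le\alpha\eta+S$, eq.~\eqref{w} gives $w=O(\eta_e-\eta)$ uniformly in $k$. On these two rays $s=\mp\beta'(1-w^2/|P|^2)$, so $\ln Z(\eta_e)$ tends to $S$ on one and to $-S$ on the other. On compact subintervals of $[0,\eta_*)$ we have $Z\to1$ and $T_{12}\to1$. Moreover, $Z^{\pm1}$, $R^{\pm1}$, $T_{12}$ and $y'$ stay bounded up to $\eta_e$. Therefore $y/y_F\to1$ at emission, the average in eq.~\eqref{avg} tends to one, and eq.~\eqref{Delta} gives $\Delta_2\to e^{\pm5S/2}$. So \emph{eq.~\eqref{sharp} is optimal for every $S$ and $\alpha$.}

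We now turn to a given observed redshift $z$. Put $\ell=\ln(1+z)$ and $\nu=-\ln A$. Suppose that, for some $\Sigma<1$,
\begin{equation}\label{hyp}
H>0,\qquad\dot H\le0,\qquad\sqrt{3\Omega_\sigma}\le\Sigma\qquad\text{for}\quad0\le\nu\le\nu_m=\frac{\ell}{1-\Sigma}.
\end{equation}
By eq.~\eqref{field}, the second condition holds whenever $\rho+\bar p\ge0$. Along any ray, eq.~\eqref{budget} shows that $d\ln(1+z)/d\nu$ lies in $[1-\Sigma,1+\Sigma]$. The redshift $z$ is therefore reached exactly once in this range, at a value $\nu$ with
\[
|\nu-\ell|\le S\le\Sigma\nu_m,\qquad|\ln(\nu/\ell)|\le-\ln(1-\Sigma).
\]
Since $H$ does not decrease with $\nu$, we have $\eta=\int_0^\nu e^{\nu}d\nu/H\ge(e^\nu-1)/H$. This gives
\[
0\le\frac{d\ln y_F}{d\nu}\le\frac{\kappa}{1-e^{-\nu}}\le\kappa\left(1+\frac1\nu\right),\qquad\kappa=\alpha\eta\coth\alpha\eta\,\Big|_{\nu=\nu_m}.
\]
Regard $y_F$ as a function of $\nu$. The true distance is $D_L(z,n)=(1+z)\Delta_1y_F(\nu)$, whereas the isotropic prediction at the same redshift is $D_F(z)=(1+z)y_F(\ell)$. Integrating the last inequality between $\ell$ and $\nu$, and using eq.~\eqref{Dr} with $r=1$, we find that \emph{under the conditions \eqref{hyp}, in every direction,}
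\begin{equation}\label{fixedz}
\left|\ln\frac{D_L(z,n)}{D_F(z)}\right|\le-\kappa\ln(1-\Sigma)+\left(\kappa+\frac32\right)\frac{\Sigma}{1-\Sigma}\,\ln(1+z).
\end{equation}

\section{Physical behaviour of model}

\subsection{Hubble parameter and distance modulus}

For small $z$, eq.~\eqref{explicit} reduces to the known local law \cite{KS}
\begin{equation}\label{Hn}
D_L=\frac{z}{H_n}+O(z^2),\qquad H_n=H_0+k\sin^2\theta\cos2\phi,\qquad|k|=H_0\sqrt{3\Omega_{\sigma0}},
\end{equation}
provided $|k|<H_0$. In the direction of slowest expansion, this shows that eq.~\eqref{fixedz} is attained in the limit $z\to0$.

At $\Omega_{\sigma0}=10^{-3}$, the level allowed by isotropic fits to $H(z)$ and supernovae \cite{Akarsu19}, $H_n$ varies over the sky by $\pm5.5\%$. For the $H_0$ of Ref.~\cite{Goswami} this is $\pm3.8$ km\,s$^{-1}$Mpc$^{-1}$, well above the quoted error of $1.42$. The linear effect cancels in a uniform sky average, because exchanging $x^2$ and $x^3$ reverses $\beta$. It need not cancel in a real survey, and fits that allow such shear should use eq.~\eqref{explicit}.

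For small shear, eq.~\eqref{fixedz} certifies the isotropic distance. Let $z\le2.3$, which covers the Pantheon sample. Let $\Omega_{\alpha0}\le0.1$ and $\Omega_{\sigma0}\le10^{-8}$, and assume $\rho+\bar p\ge0$ for $1/A\le3.4$. In this range $H\ge H_0$, so $\sqrt{3\Omega_\sigma}\le3.4^3\sqrt{3\Omega_{\sigma0}}$. We may therefore take $\Sigma=69\sqrt{\Omega_{\sigma0}}\le0.0069$, and then $\nu_m<\ln3.4$ as required. Also $\alpha\eta\le2.4\sqrt{0.1}$, so $\kappa\le1+(\alpha\eta)^2/3\le1.192$. The right side of eq.~\eqref{fixedz} is then at most $4.44\,\Sigma$, and the error in the distance modulus obeys
\begin{equation}\label{mag}
\left|5\log_{10}\frac{D_L(z,n)}{D_F(z)}\right|\le670\sqrt{\Omega_{\sigma0}}\ \ {\rm mag}.
\end{equation}
If $\Omega_{\sigma0}\le10^{-15}$, this is below $2.2\times10^{-5}$ mag for every source, whatever the viscosity law.

\subsection{Caustics and multiple images}

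We return to the general metric \eqref{general}. Since $\det_\perp U>0$, the area distance never vanishes for $\eta>0$. No light ray has conjugate points.

A global statement also holds. A smooth function of degree one whose Hessian is positive definite on $n^\perp$ is the support function of a smooth strictly convex body, and its gradient maps the unit sphere diffeomorphically onto the boundary (see Sec.~2.5 of Ref.~\cite{Schneider}). By eq.~\eqref{cone}, the wave front at time $\eta$ is therefore the boundary of
\begin{equation}\label{K}
K_\eta=\{Y:\ n\cdot Y\le u(\eta,n)\ \text{for all unit }n\},
\end{equation}
and exactly one ray passes through each of its points. The map $Y\mapsto X$ is projective and $1+a\cdot Y>0$ on $K_\eta$, so $K_\eta$ is convex in the coordinates $X$ as well.

Now let $\Phi_n=n\cdot X-u(\eta,n)N$. Along any past-directed timelike curve, $\Phi_n'=P\cdot X'-N|P|<0$. Hence $\max_n\Phi_n$ decreases strictly along the curve. By eq.~\eqref{K}, this maximum vanishes exactly on the past light cone, so the curve meets the cone at most once. We conclude that \emph{a Bianchi V space-time has no caustics, and no source has more than one image.}

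This property singles out types I and V. Milnor \cite{Milnor} has shown that, if every bracket $[e_1,e_2]$ of a Lie algebra lies in the span of $e_1$ and $e_2$, then $[e_1,e_2]=l(e_1)e_2-l(e_2)e_1$ for some linear form $l$. In three dimensions these are the types I and V. In any other type we can thus find independent $e_1$, $e_2$ and $e_3=[e_1,e_2]$. Following his rescaling argument, take the invariant metric in which $\delta e_1$, $\delta e_2$, $\delta^2e_3$ are orthonormal.

As $\delta\to0$, the structure constants in this frame tend to those of the Heisenberg algebra. In the limit, the third frame vector is tangent to a geodesic, and all planes containing it have sectional curvature $1/4$. On a segment $0\le\tau\le3\pi$ of this geodesic, the index form of $\sin(\tau/3)$ times a parallel unit normal equals $\frac{3\pi}{2}\left(\frac19-\frac14\right)<0$. In the invariant frame, the geodesic equation, parallel transport and the curvature depend continuously on the structure constants. The index form is thus still negative for small $\delta>0$, and the geodesic has conjugate points. So does its null lift to the static space-time with this spatial metric. Hence \emph{every Bianchi type other than I and V admits a metric with caustics.} No field equations are imposed in this statement.

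\subsection{Particle horizon}

Ref.~\cite{Goswami} describes the particle horizon by one radius, the limit $R_p$ of $\eta$ at the initial singularity. We assume that this limit is finite. The exact observable region is the increasing union of the bodies $K_\eta$ with $\eta<R_p$, and it is therefore convex in the coordinates $X$.

For the metric \eqref{BV}, each slice with the metric $\gamma/N^2$ is a hyperbolic space of curvature $-\alpha^2$. Its volume element $d^3X/N^3$ does not depend on $\eta$ and is the present proper volume element. The wave front moves with unit normal speed. Hence the volume $\mathcal V$ of $K_\eta$ and the area $\mathcal A$ of its boundary satisfy
\[
\mathcal V'=\mathcal A=\frac1{A^2}\oint D_A^2\,d\Omega .
\]
Let $\varrho(\eta)$ be the radius of the hyperbolic ball of volume $\mathcal V$. The isoperimetric inequality of hyperbolic space \cite{BZ} states that $\mathcal A\ge4\pi\alpha^{-2}\sinh^2\alpha\varrho$, with equality only for a ball. Thus $\varrho'\ge1$, with equality only when $K_\eta$ is a ball.

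For $k\ne0$ this never happens. The body $K_\eta$ is symmetric under $X^2\to-X^2$ and $X^3\to-X^3$. If it were a ball, its centre would lie on the $X^1$ axis. It would then be invariant under all linear maps of $(X^2,X^3)$ that preserve $\gamma(\eta)$. The axial Hessian \eqref{axis} would have to be proportional to ${\rm diag}(e^{-2\beta(\eta)},e^{2\beta(\eta)})$, that is,
\[
\int_0^\eta e^{-2\alpha\eta_1}\sinh\left[2\beta(\eta)-2\beta(\eta_1)\right]d\eta_1=0 .
\]
This is impossible, since $\beta$ is strictly monotonic by eq.~\eqref{field}. So $\varrho-\eta$ increases strictly from zero. We conclude that, \emph{for $k\neq0$, at every emission time and for every viscosity law,}
\begin{equation}\label{iso}
\frac1{4\pi}\oint D_A^2\,d\Omega>A^2y_F^2,\qquad
\mathcal V>\frac{\pi}{\alpha^3}\left(\sinh2\alpha\eta-2\alpha\eta\right).
\end{equation}
The second inequality remains strict as $\eta\to R_p$. A ball of radius $R_p$ therefore always underestimates the volume of the observable Universe.

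\subsection{Dipole of the distance}

By eq.~\eqref{K}, $\det_\perp U\,d\Omega$ is the Euclidean area element of the closed surface $\partial K_\eta$ in the coordinates $Y$, and $n$ is its unit normal. The normal of a closed surface integrates to zero. Eq.~\eqref{main} then gives the exact sum rule
\begin{equation}\label{dipole}
\oint\frac{D_A^2}{1+z}\;n\,d\Omega=0
\end{equation}
for sources of a common emission time in any metric \eqref{general}. Although type V distinguishes the direction $a$ from $-a$, the combination $D_A^2/(1+z)$ has no dipole at any order in the shear.

\section{Concluding remarks}

In the present work, we have replaced the isotropic description of light propagation in the bulk viscous Bianchi V Universe by the exact one. The redshift and the luminosity distance in every direction are given by eq.~\eqref{explicit}, and by eq.~\eqref{main} for a general type V metric. They require one scalar first order equation and a few quadratures. We do not claim a closed form solution of that equation for general shear.

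The main features are as follows. At a given emission time, the Friedmann distance is correct within a factor $e^{\pm5S/2}$, and this cannot be improved. At a given redshift its error is bounded by eq.~\eqref{fixedz}. Light cones are free of caustics, a property that only types I and V guarantee. The observable region is convex, and shear strictly increases both its volume and the mean square area distance at fixed $A(t)$.

As a final remark, we have not re-estimated $H_0$, $z_t$ or the jerk parameter. When the shear is restricted to the level set by early Universe data, eq.~\eqref{mag} shows that the isotropic distance is adequate for such estimates. When larger shear is allowed, eq.~\eqref{explicit} provides the prediction needed for a fit that uses the sky positions of the supernovae.

\end{document}
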